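# Large size two-hole bound states beyond single spin-wave exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two holes are studied in the linear spin-wave Hamiltonian of the $t$-$J$ model, with no restriction on the number of magnons. We prove that they bind at any coupling for which the single-hole ground state is a spin doublet with a nonzero dipole moment. Neither a hard core of arbitrary radius $R$ nor a repulsion decreasing faster than $1/r^2$ destroys the bound state. At large $R$ the binding energy is of order $1/R^2$, and the Schrödinger equation of Kuchiev and Sushkov becomes exact once its parameters are replaced by certain single-hole matrix elements. The single-hole condition is proved for small $t/J$.

## I. Introduction

The binding of two holes in an antiferromagnet is the simplest form of the pairing problem in the cuprates. It is usually posed for the $t$-$J$ model
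$$H=-t\sum_{\langle nm\rangle\sigma}(\tilde c^\dagger_{n\sigma}\tilde c_{m\sigma}+{\rm H.c.})+J\sum_{\langle nm\rangle}{\bf S}_n\cdot{\bf S}_m \tag{1}$$
on the square lattice without double occupancy. We take $J$ as the unit of energy. Linear spin-wave theory turns (1) into a model of holes which emit or absorb a magnon at every hop [1,2]. That model is our subject.

Much is known about a single hole. Numerically, its band has minima at $(\pm\pi/2,\pm\pi/2)$ and a finite quasiparticle weight [2,3]. The hole is surrounded by a dipolar distortion of the spins [4,5].

For two holes, Kuchiev and Sushkov [6] showed that the exchange of one magnon gives an anisotropic $1/r^2$ potential and infinite series of shallow levels. They used a ladder equation. Later work improved the vertices by a canonical transformation [7] or extended the self-consistent Born approximation to two holes [8]. The most systematic long-distance treatment is the effective field theory of Brügger et al. [9], which includes holes in different pockets. There the masses and the coupling are free parameters, and the dominance of one-magnon exchange rests on power counting.

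Each of these calculations keeps a selected class of processes, although the magnons are gapless and the physical coupling is strong. To our knowledge, none has been shown to describe the Hamiltonian itself. Pair potentials due to massless bosons have been derived rigorously for heavy particles whose dressing is a known coherent state [10]. The dressing of a hole is not known explicitly.

Here we keep all magnon processes. The only input is the *dipole condition*: at a minimum of the exact single-hole band, the ground state is a spin doublet and the matrix element ${\bf d}$ of Eq. (8) is nonzero. Under this condition, at any coupling, we prove three statements.

1. Two holes have a normalizable ground state with energy strictly below twice the single-hole energy. This holds with any contact interaction, any finite hard core, and any potential that is $o(1/r^2)$.
2. For a core of large radius $R$, the binding energy lies between $c/R^2$ and $C/R^2$, with $c>0$.
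3. As $R\to\infty$, the equation of Ref. [6] becomes exact, with the renormalized parameters (8) and (10). For finite masses, every level of its infinite series gives a long-lived state of the full Hamiltonian.

We prove the dipole condition at weak coupling, where these statements are therefore unconditional.

Section II defines the Hamiltonian and the parameters of the dressed hole. The long-range interaction is derived in Sec. III and the bound states in Sec. IV. Section V deals with the dipole condition, and Sec. VI with the limits of the result.

## II. Hamiltonian. Exact parameters of the dressed hole

We use the notation of Ref. [6]:
$$\gamma_{\bf q}=\tfrac12(\cos q_x+\cos q_y),\quad \omega_{\bf q}=2\sqrt{1-\gamma_{\bf q}^2},\quad u_{\bf q}=\sqrt{\omega_{\bf q}^{-1}+\tfrac12},\quad v_{\bf q}=-\frac{\gamma_{\bf q}}{\omega_{\bf q}u_{\bf q}}. \tag{2}$$
The symbol $\int dq=\int d^2q/2\pi^2$ is the average over the magnetic Brillouin zone.

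A hole has position ${\bf x}\in\mathbb Z^2$ and momentum ${\bf p}$. Its spin $\nu=\uparrow,\downarrow$ is fixed by its sublattice, with projector $P_\nu$, so the operator $\gamma_{\bf p}$ flips the spin. The operators $a_\uparrow({\bf q})$ and $a_\downarrow({\bf q})$ annihilate magnons with $S_z=-1$ and $+1$, and $N$ counts all magnons. For one hole,
$$H_1=\epsilon({\bf p})+H_{sw}+H_{h,sw},\qquad H_{sw}=\sum_\nu\int dq\,\omega_{\bf q}a_\nu^\dagger a_\nu, \tag{3}$$
$$H_{h,sw}=\sum_\nu\int dq\,e^{i{\bf q\cdot x}}g_\nu({\bf q})a_\nu({\bf q})+{\rm H.c.},\qquad g_\nu=2f(u_{\bf q}\gamma_{\bf p}+v_{\bf q}\gamma_{{\bf p}+{\bf q}})P_\nu . \tag{4}$$
Here $f>0$, and $\epsilon$ is any smooth real function with the symmetry of the magnetic zone. The linear spin-wave form of (1) has $\epsilon=0$, $f=2t$. The effective Hamiltonian of Ref. [6] has $\epsilon\ne0$.

For two holes, on antisymmetric functions of ${\bf x}_1,{\bf x}_2$,
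$$H_2=\epsilon({\bf p}_1)+\epsilon({\bf p}_2)+H_{sw}+H^{(1)}_{h,sw}+H^{(2)}_{h,sw}+W. \tag{5}$$
The direct interaction $W$ is translation invariant and acts only on the holes. It may contain:

- a bounded contact term of finite range, including correlated hopping;
- a potential that is $o(r^{-2})$, where ${\bf r}={\bf x}_1-{\bf x}_2$;
- a hard core, which excludes a finite set of values of ${\bf r}$.

Let $E_1$ and $E_2$ be the lowest energies of (3) and (5) over all total momenta. States of definite total momentum are normalized per magnetic cell. The letter $C$ denotes constants which may change from line to line.

Since $u_{\bf q}+v_{\bf q}\approx\sqrt{\omega_{\bf q}}/2$ and $\omega_{\bf q}\approx\sqrt2|{\bf q}|$ at small ${\bf q}$,
$$\|\partial_{\bf q}^\alpha\partial_{\bf p}^{\alpha'}g_\nu\|\le Cf|{\bf q}|^{1/2-|\alpha|}. \tag{6}$$
Hence $H_{h,sw}$ and its ${\bf p}$-derivatives are bounded relative to $(H_{sw}+1)^{1/2}$. The Hamiltonians are self-adjoint on the domain of $H_{sw}$, and vectors with finitely many magnons are dense in their graph norms.

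We first show that the magnons stay near the holes, by a variant of the arguments of Ref. [11]. Let $\Lambda_M$ project on configurations with at most $M$ magnons, each within distance $M$ of a hole. Let $H$ be $H_1$ or $H_2$, with lowest energy $E$. Then there are unit vectors $\Psi_j$ of definite momenta such that
$$\|(H-E)\Psi_j\|\to0,\qquad \limsup_j\|(1-\Lambda_M)\Psi_j\|\le\varepsilon_M, \tag{7}$$
where $\varepsilon_M\to0$ as $M\to\infty$, uniformly in the size of the core.

To prove this, put $H_m=H+mN$. Its lowest energy $E_m$ tends to $E$ as $m\downarrow0$. Choose a unit vector $\Psi$ of definite momentum in a spectral interval at $E_m$ so narrow that $\|(N+1)^{1/2}(H_m-E_m)\Psi\|\le m^2$. Regard $\Upsilon=\{a_\nu({\bf q})\Psi\}$ as a state with one marked magnon. Commuting $a_\nu$ through $H_m$ gives
$${\cal M}\Upsilon=-\Sigma+O(m^2),\qquad {\cal M}=H_m-E_m+m+\omega_{\bf q}\ge m+\omega_{\bf q}.$$
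Here $\Sigma$ is the emission vertex applied to $\Psi$, and $\|\Sigma({\bf q})\|\le C|{\bf q}|^{1/2}$. Therefore $\langle N\rangle=\|\Upsilon\|^2\le C$, and $\Upsilon$ differs from $\Upsilon_\delta=-({\cal M}+\delta)^{-1}\Sigma$ by $O(\sqrt\delta+m)$.

Let $\vartheta$ be a function of the distance from the marked magnon to the nearest hole, rising linearly from 0 at $M/2$ to 1 at $M$. Then
$$\delta\|\vartheta\Upsilon_\delta\|\le\|\vartheta\Sigma\|+\|[{\cal M},\vartheta]\Upsilon_\delta\|.$$
At fixed $\delta$ both terms vanish as $M\to\infty$, uniformly in $m$ and the core. For the first, the emission amplitude is square summable in real space. For the second, the holes make short steps with amplitudes bounded relative to $({\cal M}+1)^{1/2}$, and $\omega_{\bf q}$ is a uniform limit of trigonometric polynomials.

The mean number of distant magnons is thus small, and Markov's inequality gives the second relation in (7). Also $\langle H-E\rangle\to0$ as $m\to0$. Projection on a slowly shrinking spectral interval of $H$ then changes $\Psi$ by $o(1)$ and gives the first relation.

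Write a single-hole state of momentum ${\bf k}$ as $e^{i{\bf k\cdot x}}\xi$. The vector $\xi$ lies in a fixed space ${\cal H}$, which describes the spin and the magnon positions relative to the hole. On this space $H_1-E_1$ acts as an operator $A({\bf k})\ge0$. Since $\Lambda_M$ has finite rank on ${\cal H}$, the sequence (7) has a convergent subsequence. Hence $A=A({\bf k}_0)$ has a zero mode for some ${\bf k}_0$, at every coupling.

The dipole condition requires that $\ker A$ be spanned by two unit vectors $\psi_\uparrow,\psi_\downarrow$ with total $S_z=\pm\frac12$, and that
$${\bf d}=\langle\psi_\downarrow|\nabla\gamma_{\bf p}|\psi_\uparrow\rangle\ne0. \tag{8}$$
Translation by one site, with interchange of the two magnon species, acts on ${\cal H}$ as a unitary involution ${\cal C}$. It commutes with $A$ and $\nabla\gamma_{\bf p}$. We choose $\psi_\downarrow={\cal C}\psi_\uparrow$, which makes ${\bf d}$ real.

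There is no gap above the doublet, so the effective mass needs a derivation. Let primes denote derivatives along a unit vector ${\bf n}$. Taylor's formula gives $0\le A({\bf k}\pm s{\bf n})\le A({\bf k})\pm sA'({\bf k})+Cs^2(A({\bf k})+1)$. For all ${\bf k}$ and $0<s\le2$ it follows that
$$\pm sA'({\bf k})\le C(A({\bf k})+s^2),\qquad A({\bf k}\pm s{\bf n})\le C(A({\bf k})+s^2). \tag{9}$$
For $\psi=\psi_\nu$ the first inequality gives $\|(A+s^2)^{-1/2}A'\psi\|\le C$. Thus $A'\psi$ is orthogonal to $\ker A$, and $A^{-1/2}A'\psi$ exists. Define the inverse mass tensor $\beta$ by
$${\bf n}\cdot\beta{\bf n}=\langle\psi|A''|\psi\rangle-2\|A^{-1/2}A'\psi\|^2. \tag{10}$$
We claim that for all $z>0$
$$\lim_{s\to0}\langle\psi|\,[s^{-2}A({\bf k}_0+s{\bf n})+z]^{-1}|\psi\rangle=(\tfrac12{\bf n}\cdot\beta{\bf n}+z)^{-1}. \tag{11}$$

Let $\xi_s$ be this resolvent applied to $\psi$. Then $\|\xi_s\|\le1/z$, and (9) gives $\|A^{1/2}\xi_s\|\le Cs$. By conservation of $S_z$, each weak limit of $\xi_s$ is a multiple $b\psi$. Choose $\chi$ in the domain of $A$ with $\|A^{1/2}\chi+A^{-1/2}A'\psi\|\le\varepsilon$, an approximate corrector of the kind used in Ref. [12]. Pairing the equation for $\xi_s$ with $\psi+s\chi$ gives
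$$s^{-1}\langle A'\psi+A\chi|\xi_s\rangle+\langle\tfrac12A''\psi+A'\chi+z\psi|\xi_s\rangle=1+O(s).$$
The first term is $O(\varepsilon)$. Letting $s\to0$ and then $\varepsilon\to0$, we obtain $b(\frac12{\bf n}\cdot\beta{\bf n}+z)=1$, which is (11).

It follows that $\beta\ge0$, and that the spectral measure of $s^{-2}A({\bf k}_0+s{\bf n})$ in the state $\psi$ concentrates at $\frac12{\bf n}\cdot\beta{\bf n}$.

## III. Interaction between two dressed holes

Fix a closed elliptical region $D$ centered at the origin. Let $\Theta$ project on ${\bf r}\notin RD$, and let $H_R$ be (5) with this hard core as the only direct interaction. In this section the holes are distinguishable.

We start from an auxiliary system in which each hole has its own copy of the magnon field:
$$K=(H_1-E_1)\otimes1+1\otimes(H_1-E_1)\ge0,\qquad K_R=\Theta K\Theta .$$
Let $I$ merge the two copies, by replacing the creation operators of both with the physical ones. This map is familiar from scattering theory [13]. It satisfies
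$$a^\dagger I=Ia^{(1)\dagger}=Ia^{(2)\dagger},\qquad aI=I(a^{(1)}+a^{(2)}),\qquad \|I\Xi\|\le\|2^{N/2}\Xi\|.$$
With $c^{(i)}_\nu({\bf q})=e^{i{\bf q}\cdot{\bf x}_i}a^{(i)}_\nu({\bf q})$, these rules give the exact identity
$$(H_R-2E_1)I=I(K_R+X), \tag{12}$$
$$X=\Theta\sum_\nu\int dq\,\big[e^{i{\bf q\cdot r}}g^{(1)}_\nu c^{(2)}_\nu+e^{-i{\bf q\cdot r}}g^{(2)}_\nu c^{(1)}_\nu\big]. \tag{13}$$
The operator $X$ lets one hole absorb a magnon from the cloud of the other. Equation (12) holds for each component of fixed magnon number. It therefore holds on $\Xi$ as an operator identity whenever $I\Xi$ and $I(K_R+X)\Xi$ have finite norm.

To estimate $X$, call a family of vectors in the range of $\Theta$ *regular* if, with a common constant $B$,
$$\|\partial^\alpha_{{\bf q}_1}c_1\cdots c_n\Xi\|\le B^{n+1}|{\bf q}_1|^{-|\alpha|}\prod_{j=1}^n|{\bf q}_j|^{-1/2},\qquad n\ge0,\quad|\alpha|\le3. \tag{14}$$
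Here $c_j=c({\bf q}_j)$ has any spin and copy label.

The key fact is that the vectors $\eta=z(K_R+z)^{-1}\Xi$ are again regular, uniformly in $z>0$, $R$ and the total momentum. To see this, commute the operators $c_j$ through $K_R$. With $\Omega=\sum_j\omega_{{\bf q}_j}$,
$$(\tilde K+z+\Omega)\,c_1\cdots c_n\eta=z\,c_1\cdots c_n\Xi-\sum_j\tilde g_j^\dagger\prod_{l\ne j}c_l\,\eta . \tag{15}$$
A tilde means that the operator is compressed by $\Theta$, and that each hole momentum is lowered by the ${\bf q}_j$ removed from its copy. In particular $\tilde K\ge0$.

The derivatives of $\tilde K$ are bounded relative to $\tilde K+1$, and $\Omega\ge\omega_{{\bf q}_1}$. Hence
$$\|\partial^\alpha_{{\bf q}_1}(\tilde K+z+\Omega)^{-1}\|\le C|{\bf q}_1|^{-|\alpha|}/(z+\Omega).$$
Let $B_n$ be the best constant that can replace $B^{n+1}$ in (14) for $\eta$. Equations (6) and (15) give
$$B_n\le C\,\frac{zB^{n+1}+\Omega B_{n-1}}{z+\Omega}\le C\max(B^{n+1},B_{n-1}),$$
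and induction proves the claim. No smallness of $f$ is used. The same recursion for one hole, with $z=0$, shows that $\psi_\uparrow$ and $\psi_\downarrow$ obey (14).

Since $4^N=\sum_n3^n\binom Nn$ and $\int dq/|{\bf q}|<\infty$, regular vectors satisfy $\|2^N\Xi\|\le C$ and $\|2^N\partial_{\bf q}^\alpha(gc\,\Xi)\|\le C|{\bf q}|^{-|\alpha|}$. Split the integral (13) smoothly at $|{\bf q}|\sim L/R$. The inner part is $O(L^2/R^2)$. In the outer part, integrate by parts three times and use $|{\bf r}|\ge R/C$. This gives the bound $CR^{-3}\int_{|{\bf q}|>L/R}dq\,|{\bf q}|^{-3}\le C/(LR^2)$. With $L=1$,
$$\|2^NX\Xi\|\le C/R^2. \tag{16}$$

Next we introduce slowly varying states. Put the holes at band minima ${\bf k}_0$ and ${\bf k}_0'$, either equal or related by a lattice symmetry. Let ${\cal G}\subset{\cal H}\otimes{\cal H}$ be the product of the two doublets, with projector $\Pi$. For a function $\phi({\bf y})$ with values in ${\cal H}\otimes{\cal H}$, set
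$$[\phi]=\frac{\sqrt2}{R}\,e^{i{\bf k}_0\cdot{\bf x}_1+i{\bf k}_0'\cdot{\bf x}_2}\,\phi({\bf r}/R), \tag{17}$$
keeping at each ${\bf r}$ the spin components allowed by its sublattice.

Conversely, any vector of total momentum ${\bf k}_0+{\bf k}_0'$ defines through (17) a step function of ${\bf y}={\bf r}/R$ with the same norm. We write $\Xi_R\to\phi$ for convergence of these functions in $L^2$. A *test function* will mean a finite sum of smooth functions, compactly supported outside $D$, multiplied by fixed vectors in the domain of the magnon energy. For a ${\cal G}$-valued test function, $[\phi]$ is regular.

On such states $I$ is asymptotically isometric:
$$\Xi_R=\Theta\Xi_R\to\phi,\quad\|2^N\Xi_R\|\le C\qquad\Longrightarrow\qquad\|I\Xi_R\|\to\|\phi\|. \tag{18}$$
Indeed, separate the part of $\Xi_R$ with at most $M$ magnons, each within distance $M$ of its own hole. For large $R$ the two clouds occupy disjoint sets of sites, so $I$ preserves the norm of this part. The remainder $\Xi'$ is small for large $M$, and $\|I\Xi'\|^2\le\|2^N\Xi'\|\,\|\Xi'\|$.

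Consider now the kinetic energy. With $\hat{\bf k}=-i\nabla_{\bf y}$, the operator $K$ acts on $\phi$ as
$$A({\bf k}_0+\hat{\bf k}/R)\otimes1+1\otimes A({\bf k}_0'-\hat{\bf k}/R)=K_0+K_1/R+K_2/R^2+\dots$$
Here $\ker K_0={\cal G}$, and $\Pi K_1\Pi=0$ by Sec. II. Let $T_0=\frac12\hat{\bf k}\cdot(\beta+\beta')\hat{\bf k}$, where $\beta'$ belongs to ${\bf k}_0'$. Let $T$ be the operator defined by the form of $T_0$ on ${\cal G}$-valued functions vanishing in $D$. Test functions are dense in its form domain, by dilation, smoothing and truncation. For any ${\cal G}$-valued test function $\phi_0$ we claim that
$$\eta_R\equiv(R^2K_R+1)^{-1}[\phi_0]\ \to\ \phi\equiv(T+1)^{-1}\phi_0. \tag{19}$$

First omit the core. Let $\phi_1$ be ${\cal G}$-valued, with a smooth compactly supported Fourier transform. Applying the consequence of (11) to each Fourier component gives $(R^2K+1)^{-1}[(T_0+1)\phi_1]\to\phi_1$.

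With the core, $\eta_R$ minimizes
$${\cal F}_R(\eta)=\langle\eta|R^2K+1|\eta\rangle-2\,{\rm Re}\langle[\phi_0]|\eta\rangle$$
on the range of $\Theta$. The function $\phi$ minimizes the analogous functional ${\cal F}$ built from $T$. Let $\bar\phi$ be the ${\cal G}$-component of a weak limit of $\eta_R$; it vanishes in $D$. For a positive invertible operator $Y$ one has $\langle\eta|Y|\eta\rangle\ge2{\rm Re}\langle\xi|\eta\rangle-\langle\xi|Y^{-1}|\xi\rangle$. Taking $Y=R^2K+1$ and $\xi=[(T_0+1)\phi_1]$, we get
$$\liminf\langle\eta_R|R^2K+1|\eta_R\rangle\ge2\,{\rm Re}\langle(T_0+1)\phi_1|\bar\phi\rangle-\langle\phi_1|T_0+1|\phi_1\rangle .$$
The supremum over $\phi_1$ gives $\liminf{\cal F}_R(\eta_R)\ge{\cal F}(\bar\phi)\ge{\cal F}(\phi)$.

For the opposite bound, take a ${\cal G}$-valued test function $\phi_2$ close to $\phi$ in form norm, and any test function $\zeta$. The expectation of $R^2K$ in $\eta'=[\phi_2+\zeta/R]$ tends to
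$$\langle\phi_2|K_2|\phi_2\rangle+2\,{\rm Re}\langle\zeta|K_1\phi_2\rangle+\langle\zeta|K_0|\zeta\rangle .$$
By (10), the infimum over $\zeta$ is $\langle\phi_2|T|\phi_2\rangle$. So $\lim{\cal F}_R(\eta')$ can be made arbitrarily close to ${\cal F}(\phi)$. Since $\|\eta'-\eta_R\|^2\le{\cal F}_R(\eta')-{\cal F}_R(\eta_R)$, this proves (19).

It remains to find the limit of $R^2X\eta_R$. The family $\eta_R$ is regular, so momenta $|{\bf q}|>L/R$ contribute $O(1/L)$. For ${\bf q}=\boldsymbol\kappa/R$ with fixed $\boldsymbol\kappa=\kappa{\bf n}\ne0$,
$$\omega_{\bf q}^{-1/2}g_\nu({\bf q})\to\hat g_\nu({\bf n})=f(\gamma_{\bf p}-\sqrt2\,{\bf n}\cdot\nabla\gamma_{\bf p})P_\nu . \tag{20}$$
Put $\mu=\omega_{\bf q}+R^{-2}$, which is of order $1/R$, and $Y_R=\mu(\tilde K+\mu)^{-1}$. Equation (15) with $n=1$ and $z=R^{-2}$ reads
$$\omega_{\bf q}^{1/2}c_\nu\eta_R=-Y_R\,\omega_{\bf q}^{-1/2}\tilde g_\nu^\dagger\eta_R+O(1/R).$$

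The contractions $Y_R$ tend strongly to $\Pi$, as the following two steps show.

- For a test function $\zeta$ we have $[K_0\zeta]=\tilde K[\zeta]+O(1/R)$ and $\|Y_R\tilde K\|\le\mu$. So $Y_R[K_0\zeta]\to0$. The functions $K_0\zeta$ are dense among those outside $D$ with values orthogonal to ${\cal G}$.
- For a ${\cal G}$-valued test function, $\tilde K[\zeta]=R^{-1}[\zeta']+O(R^{-2})$. Here $\Pi\zeta'=0$, because $A'\psi\perp\ker A$. The first step then gives $(1-Y_R)[\zeta]=\mu^{-1}Y_R\tilde K[\zeta]\to0$.

Consequently
$$\omega_{\bf q}^{1/2}c^{(i)}_\nu({\bf q})\eta_R\to-\Pi\,\hat g^{(i)\dagger}_\nu\phi . \tag{21}$$
Insert (20) and (21) in (13), let $R\to\infty$ by dominated convergence, and then let $L\to\infty$. We find $R^2X\eta_R\to\hat U\phi$, where
$$\hat U({\bf y})=-\sum_\nu\int\frac{d^2\kappa}{2\pi^2}\big[e^{i\boldsymbol\kappa\cdot{\bf y}}\hat g_\nu^{(1)}\Pi\hat g_\nu^{(2)\dagger}+e^{-i\boldsymbol\kappa\cdot{\bf y}}\hat g_\nu^{(2)}\Pi\hat g_\nu^{(1)\dagger}\big].$$
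The smoothly truncated integrals converge uniformly outside $D$, by the integration by parts used for (16).

Within a doublet, $\hat g_\nu$ flips the spin with the real amplitude $f(d_0-\sqrt2\,{\bf n\cdot d})$, where $d_0=\langle\psi_\downarrow|\gamma_{\bf p}|\psi_\uparrow\rangle$. In $U=\Pi\hat U\Pi$ the terms odd in ${\bf n}$ cancel, and the constant term is supported at ${\bf y}=0$. For ${\bf y}\ne0$,
$$\int\frac{d^2\kappa}{(2\pi)^2}e^{i\boldsymbol\kappa\cdot{\bf y}}n_in_j=\frac{\delta_{ij}y^2-2y_iy_j}{2\pi y^4}.$$
Therefore
$$U({\bf y})=\frac{4f^2}{\pi}\,\frac{2({\bf d\cdot y})({\bf d}'\cdot{\bf y})-({\bf d\cdot d}')y^2}{y^4}\,Q, \tag{22}$$
where $Q$ interchanges antiparallel spins and annihilates parallel ones.

The component $(1-\Pi)\hat U\phi$ can be removed by a small deformation of the clouds. Choose a test function $\zeta$ with $\|K_0\zeta-(1-\Pi)\hat U\phi\|\le\varepsilon$. By density we may take it to contain boundedly many magnons at bounded distances from their holes, so that $[\zeta]$ is regular. For $\Xi_R=\eta_R-R^{-2}[\zeta]$ we then have
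$$\Xi_R\to\phi,\qquad R^2(K_R+X)\Xi_R\to(T+\hat U)\phi-K_0\zeta .$$
Both families remain bounded after multiplication by $2^N$. Equations (12) and (18) now give, for any real $e$,
$$\|I\Xi_R\|\to\|\phi\|,\qquad\limsup_{R\to\infty}\big\|[R^2(H_R-2E_1)-e]\,I\Xi_R\big\|\le\|(h-e)\phi\|+\varepsilon, \tag{23}$$
where $h=T+U$.

This is the result of the section. Since $U$ is bounded outside $D$, the functions $\phi$ in (19) are dense in the graph norm of $h$. Thus $h$ is the exact limiting Hamiltonian of two distant dressed holes.

## IV. Two-hole bound states

Let both holes be in the same pocket. Interchange of the holes, together with their clouds, commutes with $K_R$ and $X$. We may therefore antisymmetrize (23), and the allowed functions with antiparallel spins are
$$\phi({\bf y})\,(\psi_\uparrow\otimes\psi_\downarrow-{\cal R}\,\psi_\downarrow\otimes\psi_\uparrow),\qquad\phi(-{\bf y})={\cal R}\phi({\bf y}),\qquad{\cal R}=\pm1.$$
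On them $Q=-{\cal R}$. With the first axis along ${\bf d}$,
$$h=-\nabla\cdot\beta\nabla+{\cal R}\,\frac{2f_*^2}{\pi}\,\frac{y_2^2-y_1^2}{y^4},\qquad f_*=\sqrt2\,f|{\bf d}| . \tag{24}$$
This is the equation of Ref. [6], with $f$ replaced by $f_*$ and with the exact masses (10).

For ${\cal R}=+1$ it has negative spectrum whenever $f_*>0$. Choose a positive number $\bar\beta\ge\beta$ and, in polar coordinates, the trial function $(1+\delta\cos2\varphi)\,\theta(\ln y)$. Its energy is at most
$$(4\pi\bar\beta\delta^2-4f_*^2\delta)\int\theta^2+C\int\theta'^2 .$$
This is negative for small $\delta>0$ and a sufficiently wide $\theta$ supported outside the core.

Let $\Delta_R$ be $2E_1$ minus the lowest energy of $H_R$ on antisymmetric states. For all large $R$,
$$\boxed{\,c/R^2\le\Delta_R\le C/R^2\,},\qquad c>0. \tag{25}$$
The lower bound follows from (23), with $e$ a negative point of the spectrum of $h$.

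For the upper bound, take the vectors (7) for $H_R$, and fix $M$ with $\varepsilon_M<\frac12$. For large $R$, every magnon in $\Lambda_M\Psi_j$ is near exactly one hole. Assigning it to the copy of that hole gives $\Xi_j$ with $I\Xi_j=\Lambda_M\Psi_j$. These vectors are regular, because they contain at most $M$ magnons and their amplitudes are trigonometric polynomials of bounded degree. Hence $\eta_j=\Delta_R(K_R+\Delta_R)^{-1}\Xi_j$ is regular too. By (12),
$$(H_R-2E_1+\Delta_R)I\eta_j=\Delta_R\Lambda_M\Psi_j+IX\eta_j .$$
Take the scalar product with $\Psi_j$. The left side vanishes as $j\to\infty$, and (16) gives $\frac34\Delta_R\le C/R^2$.

Return now to $H_2$ with an arbitrary fixed $W$. On states supported outside $RD$, the interaction $W$ contributes only $o(R^{-2})$. The variational principle and the lower bound in (25) therefore give
$$\boxed{\,E_2<2E_1\,}. \tag{26}$$

This energy is attained. Take the vectors (7) for $H_2$, and let $\vartheta({\bf r})$ rise smoothly from 0 on $RD$ to 1 outside $2RD$. The upper bound in (25) gives
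$$(2E_1-E_2-CR^{-2})\|\vartheta\Psi_j\|^2\le\langle\vartheta\Psi_j|H_2-E_2|\vartheta\Psi_j\rangle\le\|(H_2-E_2)\Psi_j\|+C/R,$$
where the last term bounds $\|[H_2,\vartheta]\Psi_j\|$. So the weight at large separations is uniformly small as $j\to\infty$. Together with (7), this places the $\Psi_j$ arbitrarily close to a finite-dimensional subspace. A subsequence converges, along with its total momenta. The limit is a normalizable eigenstate with energy $E_2$. This proves statements 1 and 2 of the Introduction.

To obtain the series, suppose that the masses are finite, $\beta>0$. Following Ref. [6], put ${\bf y}=\beta^{1/2}(\rho\cos\varphi,\rho\sin\varphi)$, and take $D=\{\rho\le1\}$. The variables separate. Each negative eigenvalue $\lambda=-s^2$ of the angular operator $-\partial_\varphi^2+\rho^2U$ gives radial functions ${\rm K}_{is}(\sqrt{|e_n|}\rho)$, where ${\rm K}_{is}$ is the Macdonald function and ${\rm K}_{is}(\sqrt{|e_n|})=0$. For ${\cal R}=+1$ such an eigenvalue always exists, since otherwise $h\ge0$. The small-argument form of ${\rm K}_{is}$ [14] gives
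$$e_n\simeq-4\exp\Big[-\frac2s\big(\pi n-\arg\Gamma(1+is)\big)\Big],\qquad n\to\infty. \tag{27}$$

Let $\phi_n$ be the corresponding eigenfunction. Approximate it in graph norm by the functions (19), and apply (18), (23) and Duhamel's formula. For each $n$ and each $\tau_0$,
$$\sup_{|\tau|\le\tau_0R^2}\Big\|\big(e^{-iH_R\tau}-e^{-i(2E_1+e_n/R^2)\tau}\big)I[\phi_n]\Big\|\to0\qquad(R\to\infty). \tag{28}$$
Thus two dressed holes with relative wave function $\phi_n$ survive for arbitrarily many of their own periods when $R$ is large. This is statement 3. Exact stationarity of the excited levels is not to be expected, since they can radiate gapless magnons.

Holes in different pockets are covered as well. Their interchanged state carries the oscillating factor $e^{i({\bf k}_0'-{\bf k}_0)\cdot{\bf r}}$ and is asymptotically orthogonal to the original one. Antisymmetry then places no restriction on $\phi$. Equation (22) reproduces the form of the potential of Ref. [9], with its coefficient fixed by (8).

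## V. Verification of the dipole condition

There is a simple test for (8) at any coupling. Let $w_n$ be the weight of the $n$-magnon component of $\psi_\uparrow$, so that $w_0$ is the quasiparticle weight. By conservation of $S_z$, only $P_\uparrow\psi_\uparrow$ contributes to (8), and it contains an even number of magnons. The zero-magnon term is $w_0\nabla\gamma_{{\bf k}_0}$, and $|\nabla\gamma|\le1/\sqrt2$ everywhere. For a doublet at ${\bf k}_0=(\pi/2,\pi/2)$ this gives
$$f\,(w_0-w_2-w_4-\dots)\le f_*\le f. \tag{29}$$
In particular, a quasiparticle weight above $1/2$ is enough for binding.

Now let $f\to0$. By (15), every normalized ground state obeys $\|c_\nu({\bf q})\psi\|\le Cf|{\bf q}|^{-1/2}$, so $\langle N\rangle\le Cf^2$. The ground space therefore projects injectively into the two-dimensional zero-magnon space. Being invariant under $S_z$ and ${\cal C}$, it is a doublet, and ${\bf d}=\nabla\gamma_{{\bf k}_0}+O(f^2)$.

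To locate ${\bf k}_0$, complete the square in the magnon operators:
$$H_1\ge\epsilon({\bf p})-4f^2S({\bf p}),\qquad S({\bf k})=\int dq\,\frac{(u_{\bf q}\gamma_{{\bf k}-{\bf q}}+v_{\bf q}\gamma_{\bf k})^2}{\omega_{\bf q}}. \tag{30}$$
This gives $\epsilon({\bf k}_0)-Cf^2\le E_1\le\min\epsilon$. If $\epsilon$ has its minima only at $(\pm\pi/2,\pm\pi/2)$, as in Ref. [6], then ${\bf k}_0$ approaches these points and $f_*/f\to1$.

For $\epsilon=0$, Eq. (30) gives $E_1\ge-4f^2S({\bf k}_0)-Cf^4$. The first-order perturbed wave function, used as a trial state, gives $E_1\le-4f^2\max S+Cf^4$. So ${\bf k}_0$ approaches the maxima of $S$. Their position is known numerically (see Ref. [7]), and it can be established by hand as follows.

Averaging over the symmetries of the zone gives
$$S({\bf k})=S_0-\sigma_1\gamma_{\bf k}^2-\tfrac14\sigma_2(\cos k_x-\cos k_y)^2, \tag{31}$$
with $S_0=S(\pi/2,\pi/2)$, $\sigma_1=S_0-S(0,0)$ and $\sigma_2=S_0-S(\pi,0)$. Expand $u^2/\omega=\frac14\sum_{n\ge0}(1+b_n)\gamma^{2n}$, where $b_n=4^{-n}\binom{2n}n$. The Fourier coefficients of $\gamma^{2n}$ are random-walk probabilities. At the sites $(0,0)$, $(1,1)$ and $(2,0)$ they equal $b_n^2$, $b_n^2\frac n{n+1}$ and $b_n^2\frac{n^2}{(n+1)^2}$. Hence
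$$S_0=\frac1{16}\sum_n(1+b_n)b_n^2\frac{2n+1}{(n+1)^2},\qquad\sigma_2=\frac18\sum_n(1+b_n)b_n^2\frac n{(n+1)^2}. \tag{32}$$

The potential kernel of the walk equals $4/\pi$ at $(1,1)$ and $4-8/\pi$ at $(2,0)$ [15]. Without the factors $1+b_n$, the two sums in (32) are therefore $4-8/\pi$ and $4-12/\pi$. Since $b_0=1$ and $b_n\le\frac12$ for $n\ge1$,
$$\tfrac18\le S_0\le\tfrac1{16}\big[2+\tfrac32(3-8/\pi)\big],\qquad0<\sigma_2\le\tfrac3{16}(4-12/\pi).$$
Also $S(0,0)=\frac14\int dq\,(1-\sqrt{1-\gamma_{\bf q}^2})$ lies between $1/32$ and $1/16$. Thus
$$1/16\le\sigma_1<0.137,\qquad0<\sigma_2<0.034. \tag{33}$$
The maxima of $S$ are exactly $(\pm\pi/2,\pm\pi/2)$, and again $f_*/f\to1$. The dipole condition therefore holds in the linear spin-wave $t$-$J$ model for all sufficiently small $t>0$.

We still need finite masses for statement 3. Put $\chi_z=(A+z)^{-1}A'\psi$, so that $\|A^{-1/2}A'\psi\|^2=\int_0^\infty\|\chi_z\|^2dz$. With $\tilde A=A({\bf k}_0-{\bf q})$, the commutation used in (15) gives
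$$(\tilde A+z+\omega)\,c\chi_z=-\tilde A'(\tilde A+\omega)^{-1}\tilde g^\dagger\psi+\tilde g'^\dagger\psi-\tilde g^\dagger\chi_z .$$
By (9) with $s^2=\omega$, we have $\|(\tilde A+\omega)^{-1/2}\tilde A'(\tilde A+\omega)^{-1/2}\|\le C\omega^{-1/2}$. Therefore
$$\|c({\bf q})\chi_z\|\le Cf\,\omega^{-1/2}\big[(z+\omega)^{-1/2}+\|\chi_z\|\big].$$
The vector $\chi_z$ is orthogonal to the doublet, so $\|\chi_z\|\le2\|N^{1/2}\chi_z\|$ for small $f$. Integrating over ${\bf q}$ and absorbing the last term, we find
$$\|\chi_z\|^2\le Cf^2\ln(1+2/z). \tag{34}$$

This bound and $\|\chi_z\|\le\|A'\psi\|/z$ allow dominated convergence in the integral over $z$. For the dispersion of Ref. [6], $\beta$ then tends to the Hessian of $\epsilon$ at its minimum.

For $\epsilon=0$ we have $\|A'\psi\|\le Cf$, and the limit can be taken after dividing (10) by $f^2$. In this limit $A\to H_{sw}$, $\psi$ tends to the bare hole, and $c\psi/f$ tends to its first-order value. The result is $-4S''$, so the principal values of $\beta$ are
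$$\beta_i=4f^2\,(\sigma_i+o(1))>0. \tag{35}$$

Both terms in (24) are then of order $t^2$, and the dimensionless attraction stays finite as $t\to0$. The parameters $F=2f_*^2/\pi\beta_1$ and $a=\beta_1/\beta_2$ of Ref. [6] tend to $1/(2\pi\sigma_1)$ and $\sigma_1/\sigma_2$, and ${\bf d}$ aligns with the first principal axis. For ${\cal R}=-1$, the trial function $\sin\varphi$ gives the angular operator the expectation $1-2aF/(1+\sqrt a)^2$ [6]. By (33), the lowest eigenvalue satisfies
$$\lim_{t\to0}\lambda\le1-\frac1{\pi(\sqrt{\sigma_1}+\sqrt{\sigma_2})^2}<-0.03 . \tag{36}$$
At small $t$ there are therefore infinite series (27) for both signs of ${\cal R}$. The case ${\cal R}=-1$ is the one that contains the $d$-wave states of Ref. [6].

## VI. Conclusion

Within linear spin-wave theory, the binding of two holes follows from a property of one hole. If the dressed hole is a doublet with a nonzero dipole moment, a bound pair exists, and no short-range repulsion can remove it. In the large-size limit, retardation, crossed exchanges and multi-magnon exchanges do not alter the equation of Kuchiev and Sushkov beyond the values of $\beta$ and $f_*$. The pair may be very large, so a threshold for binding found on a small cluster need not hold on the infinite lattice.

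The result has three limitations.

- It concerns the Hamiltonian (3)–(5). Magnon–magnon interactions and the other terms of (1) dropped by linear spin-wave theory are not included.
- The dipole condition is proved only for sufficiently weak coupling. At the physical value $t\approx3$ it is supported by the single-hole calculations [2,3,5], and Eq. (29) offers a direct test.
- The excited levels are controlled as $R\to\infty$ at fixed $n$. For a core of lattice size we prove that a bound state exists, but we do not determine its symmetry or the widths of the excited levels.
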